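\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[hmargin=2.4cm,vmargin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\bb}{\bm b}
\newcommand{\Men}{\bm M}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{A short construction of Menger manifold C*-diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Li's theorems on C*-diagonals in classifiable stably finite
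C*-algebras that are unital or stably projectionless with continuous scale. Each such algebra has a
C*-diagonal with connected spectrum. If $K_0$ is torsion-free, it has continuum many non-conjugate
C*-diagonals whose spectrum is the Menger curve, with a non-locally-separating Cantor set removed
in the stably projectionless case. The proof uses inverse sequences of graphs in which every
bonding map has two disjoint sections. It does not need Li's assumption that $K_1$ vanishes.
\end{abstract}

\maketitle

\section{Introduction}

A C*-algebra is called classifiable if it is separable, simple, nuclear and $\cZ$-stable and
satisfies the UCT. Such algebras are determined by K-theory and traces, so one can find structure
in them by building a model with the right invariant. In this way Li \cite{Li18} showed that the
stably finite ones contain C*-diagonals. By \cite{Kum,Ren}, they therefore come from twisted
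principal \'etale groupoids. Evington and Sibbel \cite{ES} have since treated the purely infinite
ones, and Ivanov and Raad \cite{IR} have given untwisted models in the stably finite case.

Two questions come next: which spaces occur as spectra of such diagonals, and does the spectrum
determine the diagonal? They were taken up in \cite{Li20}. The purpose of this paper is to give a
simpler proof of the three main theorems of that work, in the following form.

\begin{theorem}\label{thm:conn}
Let $A$ be a classifiable stably finite C*-algebra, either unital or stably projectionless with
continuous scale. Then some C*-diagonal of $A$ has connected spectrum.
\end{theorem}

\begin{theorem}\label{thm:unital}
Let $A$ be a unital classifiable stably finite C*-algebra with $K_0(A)$ torsion-free. Then the
C*-diagonals of $A$ whose spectrum is homeomorphic to the Menger curve $\Men$ fall into continuum
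many conjugacy classes.
\end{theorem}

A closed set $C\subseteq\Men$ is non-locally-separating if $U\setminus C$ is connected for every
connected open $U\subseteq \Men$. For Cantor sets $C$ with this property, the homeomorphism type of
$\Men\setminus C$ is independent of $C$ \cite{MOT}. It is denoted by $\Men_{\setminus C}$.

\begin{theorem}\label{thm:spl}
Let $A$ be a classifiable stably projectionless C*-algebra with continuous scale and with $K_0(A)$
torsion-free. Then the C*-diagonals of $A$ whose spectrum is homeomorphic to $\Men_{\setminus C}$
fall into continuum many conjugacy classes.
\end{theorem}

These are \cite[Theorems~1.3--1.5]{Li20}, except that the last two are proved there only for
$K_1(A)=0$. One-dimensional diagonals with other spectra have recently been constructed by
Obermeyer and Winter in $\cZ$ \cite{OW}, and by Cui in an algebra with $K_1=\Z/2$ \cite{Cui}.

The proof in \cite{Li20} modifies the models of \cite{Li18} several times over. It establishes a
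path-lifting property, uses it to exclude local cut points and planar open sets, analyses the
Freudenthal compactification, and determines all connected components of the groupoid which are
bisections. We build the models from scratch, by iterating one construction
(Proposition~\ref{prop:step}). Three points make the argument short.
\begin{itemize}
\item Each bonding map $X_{n+1}\to X_n$ between the spectra has two continuous sections with
disjoint images. This gives the disjoint arcs property at once, and no path-lifting is needed.
\item In the stably projectionless case we work with an ideal in a unital model. The Cantor set to
be removed is present from the start, and the sections miss it.
\item To distinguish diagonals, it is enough to find one connected component of the groupoid and to
vary the measure of its source.
\end{itemize}

Several ingredients are borrowed. The way the invariant is realized, using an auxiliary dimension
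group and connecting maps with a large constant part, is Elliott's \cite{Ell}; see also \cite{GLN}.
Absorbing permutations into the boundary maps, and carrying torsion in $K_0$ by sums of line
bundles, come from \cite{Li18}. From \cite{Li20} we take the halving of edges, the device of
connecting fibres by a permuted copy of the vertex set, and the idea of looking at connected
components of the groupoid. Related ways of recognizing $\Men$ from a sequence of graphs appear in
\cite{BN}, which also uses the disjoint arcs property, and in \cite{PS}. No result of \cite{Li20} is
used. From \cite{Li18} we use only the general theorem on inductive limits quoted as
Theorem~\ref{thm:lim}.

Section~\ref{s:blocks} contains the basic construction, and Section~\ref{s:models} uses it to build
models with torsion-free $K_0$. Theorems~\ref{thm:unital} and \ref{thm:spl} are proved in
Sections~\ref{s:menger} and \ref{s:many}. Section~\ref{s:torsion} adds torsion and proves
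Theorem~\ref{thm:conn}.

\section{Building blocks and connecting maps}\label{s:blocks}

We describe one-dimensional non-commutative CW complexes through the spectra of their diagonals.
Graphs may have loops and multiple edges, and are identified with their geometric realizations. For
a finite set $S$, let $M(S)$ be the algebra of matrices indexed by $S$.

\subsection{Blocks}

\begin{definition}
A \emph{block} is a finite directed graph $X$, with vertex set $V$, edge set $Y$ and endpoint maps
$\bb_0,\bb_1\colon Y\to V$, together with
\begin{itemize}
\item partitions $V=\coprod_{i\in I}V_i$ and $Y=\coprod_{p\in P}Y_p$ into non-empty \emph{classes};
\item for $r=0,1$, a partition of each $Y_p$ into \emph{$r$-sheets}, each of which is mapped by
$\bb_r$ bijectively onto some $V_i$.
\end{itemize}
Let $m_r(p,i)$ be the number of $r$-sheets in $Y_p$ over $V_i$. The \emph{coboundary} of $X$ is
$\partial=m_1-m_0\colon\Z^I\to\Z^P$, and its \emph{size vector} is $d=(\#V_i)_i\in\Z^I$.
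\end{definition}

Put $F=\bigoplus_iM(V_i)$ and $E=\bigoplus_pM(Y_p)$. Let $\beta_r\colon F\to E$ place a copy of $a_i$
on every $r$-sheet over $V_i$, and set
\[
 C^*(X)=\{(f,a)\in C([0,1],E)\oplus F: f(0)=\beta_0(a),\ f(1)=\beta_1(a)\}.
\]
For the non-unital case we allow one index $*\in I$ to be \emph{marked}. Then we put
$I^\circ=I\setminus\{*\}$ and $A(X)=\{(f,a)\in C^*(X): a_*=0\}$. If no index is marked, we put
$I^\circ=I$, $V_*=\emptyset$ and $A(X)=C^*(X)$.

The \emph{values} of $(f,a)\in A(X)$ are the matrices $a_i$ with $i\in I^\circ$ and $f_p(t)$ with
$0<t<1$. They give the irreducible representations of $A(X)$. Their rows are indexed by the points of
$X\setminus V_*$, each point occurring exactly once. The elements all of whose values are diagonal
form a subalgebra $B(X)\cong C_0(X\setminus V_*)$.

Recall that a C*-diagonal is an abelian subalgebra which contains an approximate unit, whose
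normalizers generate the algebra, which is the range of a faithful conditional expectation, and whose
pure states extend uniquely. Call a matrix \emph{monomial} if it has at most one non-zero entry in
each row and column.

\begin{lemma}\label{lem:diag}
$B(X)$ is a C*-diagonal of $A(X)$. The expectation takes the diagonal part of every value, and the
normalizers are the elements all of whose values are monomial.
\end{lemma}

\begin{proof}
The maps $\beta_r$ commute with taking diagonal parts, so the expectation is well defined. It is
faithful, and an approximate unit of $B(X)$ is one for $A(X)$. In each irreducible representation the
image of $B(X)$ consists of all diagonal matrices, which gives the description of the normalizers.
Each matrix unit of $\bigoplus_{i\in I^\circ}M(V_i)$ lifts to a normalizer supported near $t=0,1$, and
the ideal $C_0((0,1),E)$ is spanned by normalizers. So the normalizers span $A(X)$. Finally, a pure
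state extending evaluation at $x\in X\setminus V_*$ must be the vector state of the unique basis
vector indexed by $x$.
\end{proof}

\begin{theorem}[{\cite[Theorem~1.10]{Li18}}]\label{thm:lim}
Let $B_n\subseteq A_n$ be C*-diagonals. Let $\varphi_n\colon A_n\to A_{n+1}$ be injective
$*$-homomorphisms which map $B_n$ into $B_{n+1}$, map normalizers to normalizers and intertwine the
expectations. Then $\varinjlim B_n$ is a C*-diagonal of $\varinjlim A_n$.
\end{theorem}

For all our connecting maps, each value of $\varphi(b)$ will be a block diagonal matrix whose blocks
are values of $b$ or zero. By Lemma~\ref{lem:diag}, injective maps of this kind satisfy the
hypotheses of Theorem~\ref{thm:lim}.

\subsection{The basic construction}

\begin{proposition}\label{prop:step}
Let $X$ be a block and let $J$, $Q$ be non-empty finite sets. Let $\gamma\colon\Z^I\to\Z^J$,
$\kappa\colon\Z^P\to\Z^Q$ and $\partial'\colon\Z^J\to\Z^Q$ be integer matrices with
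$\partial'\gamma=\kappa\partial$. Assume that $\gamma$ is non-negative, has no zero row, and has a row
$j_0$ all of whose entries are at least $2$. Write $\kappa=\kappa^+-\kappa^-$ with all entries of
$\kappa^\pm$ positive.

For every large $N$ there are a block $X'$, with index sets $J,Q$ and coboundary $\partial'$, and a
unital embedding $\varphi\colon C^*(X)\to C^*(X')$ with the following properties.
\begin{enumerate}
\item[(a)] At $j\in J$, the matrix $\varphi(f,a)$ is block diagonal, with $\gamma(j,i)$ copies of each
$a_i$. At $(q,t)$ it is block diagonal, with $\kappa^+(q,p)$ copies of each $f_p(t)$, $\kappa^-(q,p)$
copies of each $f_p(1-t)$, and at least one copy of each $a_i$. As $N\to\infty$, the proportion of
this matrix taken up by the copies of $a_i$ tends to the corresponding proportion at $j_0$.
\item[(b)] Let $\pi\colon X'\to X$ be the map dual to $\varphi|_{C(X)}$. The fibre of $\pi$ over each
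vertex is a connected subgraph.
\item[(c)] The map $\pi$ has two continuous sections $s^+,s^-$ with disjoint images. They send edges
to edges and vertices into $V'_{j_0}$, and $s^+$ preserves the orientation of edges.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Vertices.} Let $V_j'$ be the disjoint union of $\gamma(j,i)$ copies of each $V_i$. Let
$\psi\colon F\to F'$ place $a_i$ on every copy of $V_i$. Choosing two copies of each $V_i$ inside
$V'_{j_0}$ gives maps $s^\pm\colon V\to V'_{j_0}$ with disjoint images.

\emph{Edges.} Write $\partial'=m_1'-m_0'$ with non-negative matrices, and add $N$ to every entry in
column $j_0$ of both. Since $\partial'\gamma=\kappa\partial$, the matrix
\[
 \chi=m_r'\gamma-\kappa^+m_r-\kappa^-m_{1-r}
\]
is the same for $r=0$ and $r=1$. It is non-negative for large $N$. Let $Y_q'$ consist of
$\kappa^+(q,p)$ \emph{forward} copies and $\kappa^-(q,p)$ \emph{backward} copies of each $Y_p$, and
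$\chi(q,i)$ \emph{constant} copies of each $V_i$. Let $\Phi(f,a)_q(t)\in M(Y'_q)$ be $f_p(t)$,
$f_p(1-t)$ and $a_i$ on these copies, respectively.

\emph{Endpoints.} Fix $q$ and $r$. Cut the forward copies into $r$-sheets and the backward copies into
$(1-r)$-sheets. Together with the constant copies, this divides $Y'_q$ into $(m_r'\gamma)(q,i)$ copies
of each $V_i$, and $\Phi(f,a)_q(r)$ equals $a_i$ on each of them. The disjoint union of $m_r'(q,j)$
copies of each $V_j'$ contains the same number of copies of each $V_i$. Match the two families of
copies. The resulting bijection defines $\bb_r'$ and the $r$-sheets of $Y'_q$, and we have
$\Phi(f,a)(r)=\beta_r'(\psi(a))$. For large $N$ there are enough copies of $V'_{j_0}$ to match every
piece of a forward copy with some $s^+(V_i)$, and every piece of a backward copy with some $s^-(V_i)$.
We do so.

\emph{Connecting the fibres.} Let $\sigma$ be a permutation of $V'$ which, for each $i$, permutes the
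copies of $V_i$ in a single cycle. Add a copy of $V'$ to each $Y'_q$, with $\bb_0'=\id$ and
$\bb_1'=\sigma$, and with sheets $V_j'$ and $\sigma^{-1}(V_j')$. We regard it as a union of further
constant copies, so $\Phi(f,a)$ equals $\psi(a)$ on it. The coboundary is unchanged. The boundary
conditions still hold, because $\sigma$ commutes with $\psi(F)$.

Put $\varphi(f,a)=(\Phi(f,a),\psi(a))$. Increasing $N$ by one increases $\chi(q,i)$ by
$\gamma(j_0,i)$ and changes no other multiplicity, so (a) holds. Write $(l,y)$ or $(l,v)$ for the
element corresponding to $y$ or $v$ in the copy labelled $l$. By construction,
\begin{equation}\label{e:ends}
 \bb_r'(l,y)=\begin{cases}s^+(\bb_ry)&\text{if $l$ is forward,}\\
 s^-(\bb_{1-r}y)&\text{if $l$ is backward,}\end{cases}
 \qquad \bb_r'(l,v)=(l',v)\quad\text{if $l$ is constant,}
\end{equation}
where $l'$ depends only on $l$ and $r$. The map $\pi$ sends the edge $(l,y)$ linearly onto $y$, and
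it sends each vertex or constant edge $(l,v)$ to $v$. The edges added last form a cycle through all
vertices over $v$, which gives (b). For (c), choose one forward and one backward copy of each $Y_p$.
By \eqref{e:ends}, they extend $s^+$ and $s^-$ to disjoint continuous sections. Since every $f_p$ and
every $a_i$ occurs in $\varphi(f,a)$, the map $\varphi$ is injective.
\end{proof}

We shall apply the proposition to the \emph{subdivision} $\hat X$ of a block $X$, in which every edge
is cut at its midpoint. This is again a block, with the same algebra and diagonal. Its vertex classes
are indexed by $I\amalg P$. Its edge classes are indexed by $P\amalg P$, with the first halves listed
first. Its size vector is $(d,m_0d)$, and its coboundary is
\[
 \hat\partial(x,z)=(z-m_0x,\ m_1x-z)\qquad(x\in\Z^I,\ z\in\Z^P).
\]

\section{Construction of models with prescribed Elliott invariant}\label{s:models}

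We use the classification theorem in the following form. By a trace we mean a densely finite lower
semicontinuous trace, and $T(A)$ denotes the space of tracial states.

\begin{theorem}\label{thm:class}
Let $A$ be as in Theorem~\ref{thm:conn}. Then $T(A)$ is a non-empty compact metrizable Choquet
simplex. Let $A'$ be a classifiable C*-algebra all of whose traces are bounded, and which is unital if
$A$ is. Suppose there are isomorphisms $K_*(A)\cong K_*(A')$ and an affine homeomorphism
$T(A)\cong T(A')$ which respect the pairings $\rho\colon K_0\to\Aff(T)$ and, if $A$ is unital, the
class of the unit. Then $A\cong A'$.
\end{theorem}

For the unital case see \cite{GLN,EGLN,TWW,CETWW}; here the order on $K_0$ is determined by the
pairing. In the other case, continuous scale implies that all traces on $A$ are bounded and that
$T(A)$ is compact \cite[\S5]{EGLNa}. Moreover, $\rho(K_0(A))$ contains no strictly positive function
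\cite[Appendix]{EGLNb}. So $A'$ is stably projectionless too, and \cite{GL} applies.

Fix the invariant $(G_0,G_1,T,\rho)$ of such an algebra. In the unital case let $u\in G_0$ be the
class of the unit. Until Section~\ref{s:torsion} we assume that $G_0$ is torsion-free.

\subsection{The inductive system}\label{ss:system}

Let $L=\bigoplus_\N\Z$ and $H=G_0\oplus L$. Extend $\rho$ to $H$ by sending the basis of $L$ onto a
dense subset of $\Aff(T)$ which contains the rational constants. Choose a free resolution
$0\to L\to L\to G_1\to0$. Extending its first map by zero on $G_0$ gives
\[
 \delta\colon H\to L,\qquad \ker\delta=G_0,\qquad\coker\delta\cong G_1 .
\]
Declare the non-zero positive elements of $H$ to be those $x$ with $\rho(x)>0$ everywhere on $T$. Then
$H$ is a non-cyclic simple dimension group, and every positive homomorphism $H\to\R$ is a multiple of
$\rho(\cdot)(\tau)$ for some $\tau\in T$ (see \cite{EHS} and \cite[Chapter~14]{Goo}). So $H$ is the
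limit of a sequence of ordered groups $\Z^k$, which we call \emph{stages}, along matrices all of whose
entries are at least $2$. In particular:
\begin{equation}\label{e:late}
 \parbox{0.85\textwidth}{if a vector represents an element $x$ with $\rho(x)>0$, then the least
 coordinate of its image at later stages tends to infinity.}
\end{equation}

In the non-unital case we adjoin a formal unit. We extend $\rho$ and $\delta$ to
$H\oplus\Z[\frac12]u$ by $\rho(u)=1$ and $\delta(u)=0$, and we choose $w_n\in2^{-n}u+H$ with
$\rho(w_n)=8^{-n}$. Note that $w_n-2w_{n+1}$ lies in $H$ and is strictly positive.

We construct blocks $X_n$ together with homomorphisms $\theta_n$ on $\Z^{I_n}$, such that:
\begin{enumerate}
\item[(W1)] $\Z^{I_n^\circ}$ is a stage, and $\theta_n$ restricts to its canonical map to $H$. In the
non-unital case there is a marked index, with $\#V_*=2^n$ and $\theta_n(e_*)=w_n$.
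\item[(W2)] $\theta_n(d_n)=u$, where $d_n$ is the size vector of $X_n$.
\item[(W3)] $P_n\subseteq\N$, so that $\Z^{P_n}\subseteq L$, and the coboundary of $X_n$ is
$\delta\theta_n$.
\end{enumerate}
We call $\theta_n(e_i)$ the \emph{weight} of each vertex in $V_i$.

\emph{The first block.} Represent $u$, or $u-2w_1$ in the non-unital case, by a vector with positive
entries. This determines $\theta_1$ and $d_1$. Choose $P_1$ containing the supports of all
$\delta\theta_1(e_i)$, and write $\delta\theta_1=m_1-m_0$ with positive matrices. We have
$m_0d_1=m_1d_1$ since $\delta(u)=0$, so there is a block with these multiplicities. To one edge class
add two copies of $V$, both with $\bb_0=\id$ and with $\bb_1$ the same cyclic permutation of $V$. The
resulting block $X_1$ is connected. It has two distinct edges $y,y'$ in one class with the same initial
vertex and the same terminal vertex.

\emph{The inductive step.} Let $X_n$ be given, with data $V,Y,I,P,m_r,d$. Choose $h_n\in H$ such that
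$\rho(h_n)$ is a small positive rational constant. Choose a later stage $\Z^{J^\circ}$, and let $J$ be
$J^\circ$ together with a marked index in the non-unital case. Then (W1) prescribes $\theta_{n+1}$ on
$\Z^J$. Let $\gamma_n\colon\Z^I\to\Z^J$ be the connecting map between the stages, extended by
\[
 \gamma_n(e_*)=2e_*+(\text{a representative of }w_n-2w_{n+1}).
\]
Thus $\theta_{n+1}\gamma_n=\theta_n$. Let $\nu\in\Z^{J^\circ}$ represent $h_n$. Let $Q\subseteq\N$ be a
finite set containing $P$, $n$ and the supports of all $\delta\theta_{n+1}(e_j)$. Writing $\Sigma$ for
the sum of the coordinates of a vector, define
\[
 \hat\gamma(x,z)=\gamma_nx+\Sigma(z-m_0x)\,\nu,\qquad
 \hat\kappa(z_1,z_2)=z_1+z_2+\Sigma(z_1)\,\delta(h_n),\qquad \partial'=\delta\theta_{n+1}.
\]
Then $\partial'\hat\gamma=\hat\kappa\hat\partial$, since both sides send $(x,z)$ to
$\delta\theta_nx+\Sigma(z-m_0x)\delta(h_n)$. Also
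\begin{equation}\label{e:weights}
 \theta_{n+1}\hat\gamma(x,z)=\theta_nx+\Sigma(z-m_0x)\,h_n .
\end{equation}
In words, each edge moves weight $h_n$ from its initial vertex to its midpoint.

We claim that for small $\rho(h_n)$ and a sufficiently late stage, all $j\in J^\circ$ satisfy
\begin{equation}\label{e:large}
 \hat\gamma(j,k)\ge2\quad(k\in I\amalg P),\qquad\quad
 \sum_{i\in I^\circ}\hat\gamma(j,i)\,\#V_i>(1-2^{-n})(\gamma_nd)_j .
\end{equation}
For small $\rho(h_n)$, the $J^\circ$-part of every column of $\hat\gamma$ represents a strictly
positive element. So the first inequality follows from \eqref{e:late}. For the second, let
$x=\sum_{i\in I^\circ}\#V_i\,\hat\gamma(e_i,0)$, and let $x'$ be the $J^\circ$-part of $\gamma_nd$. The
element represented by $x$ has $\rho\ge1-4^{-n}-\#Y\rho(h_n)$, which exceeds $1-2^{-n}$ for small
$\rho(h_n)$. The element represented by $x'$ has $\rho\le1$. Now apply \eqref{e:late} to
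$2^nx-(2^n-1)x'$.

Apply Proposition~\ref{prop:step} to $\hat X_n,\hat\gamma,\hat\kappa,\partial'$, with any
$j_0\in J^\circ$, and call the result $X_{n+1}$. Its size vector is $\hat\gamma(d,m_0d)=\gamma_nd$, so
(W1)--(W3) hold. The marked row of $\hat\gamma$ has a $2$ in the marked column and zeros elsewhere. So
we obtain an embedding $\varphi_n$ of $A_n=A(X_n)$ into $A_{n+1}=A(X_{n+1})$. By \eqref{e:large} and
Proposition~\ref{prop:step}(a), taking $N$ large ensures:
\begin{enumerate}
\item[(V)] Every value of $\varphi_n(f,a)$ has all $a_i$ $(i\in I_n^\circ)$ and all $f_p(\frac12)$ among
its blocks. The blocks $a_i$ $(i\in I_n^\circ)$ take up a proportion of at least $1-2^{-n}$ of it.
\end{enumerate}

Put $A=\varinjlim A_n$ and $B=\varinjlim B(X_n)$. By Theorem~\ref{thm:lim}, $B$ is a C*-diagonal of $A$.
We record that at each step \emph{any} sufficiently small positive rational can be used for
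$\rho(h_n)$.

\subsection{The Elliott invariant of the limit}

For a homomorphism $g\colon\Z^{I_n^\circ}\to\R$, define a tracial functional on $A_n$ by
\[
 [g](f,a)=\sum_{i\in I_n^\circ}g(e_i)\Tr(a_i),\qquad\text{so that}\qquad
 \|[g]\|=\sum_{i\in I_n^\circ}\#V_i\,|g(e_i)| .
\]
For $\tau\in T$ put $g_n^\tau=\rho(\theta_n(\cdot))(\tau)$.

\begin{proposition}\label{prop:ell}
The algebra $A$ is classifiable, all its traces are bounded, and its invariant is $(G_0,G_1,T,\rho)$.
In the unital case, $A$ is unital and $[1]=u$. The tracial state $\tau^\sharp$ corresponding to
$\tau\in T$ satisfies $\|\tau^\sharp|_{A_n}-[g_n^\tau]\|\to0$.
\end{proposition}

\begin{proof}
\emph{Classifiability.} Let $0\ne b=(f,a)\in A_n$. If some $a_i$ or some $f_p(\frac12)$ is non-zero,
then by (V) all values of $b$ are non-zero at every later level. Otherwise $f_p(t)\neq0$ for some dyadic
$t\in(0,1)$, and a forward copy shows that $\varphi_n(b)$ has a non-zero value at $2t$ modulo $1$. After
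finitely many steps we are in the first case. So $b$ is full in $A_m$ for all large $m$, and $A$ is
simple. As a limit of separable subhomogeneous algebras with spectra of bounded dimension, $A$ satisfies
the UCT and has finite nuclear dimension \cite{Win04}. It is not elementary, since it contains
$C_0(0,1)$. Hence it is $\cZ$-stable \cite{Win12,Tik}.

\emph{K-theory.} For any block, $A(X)$ is an extension of $\bigoplus_{i\in I^\circ}M(V_i)$ by
$C_0((0,1),E)$, with boundary map $\pm\partial$. So $K_0$ and $K_1$ are the kernel and cokernel of
$\partial\colon\Z^{I^\circ}\to\Z^P$. The descriptions coming from $X$ and $\hat X$ are related by
$x\mapsto(x,m_0x)$ on $K_0$ and by $z\mapsto(0,z)$ on $K_1$. The map $\varphi_n$ is a morphism from the
extension for $\hat X_n$ to that for $X_{n+1}$. It induces $\hat\gamma$ on the quotients and $\hat\kappa$
on the ideals. Since $\hat\gamma(x,m_0x)=\gamma_nx$ and $\hat\kappa(0,z)=z$, in the limit we get
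$K_0(A)=\ker\delta=G_0$ and $K_1(A)=\coker\delta\cong G_1$. The class of the unit is given by (W2).

\emph{Constructing traces.} For every $g\colon\Z^{I_{n+1}^\circ}\to\R$ we have
\begin{equation}\label{e:approx}
 \|[g\gamma_n]\|\le\|[g]\|,\qquad\|[g]\varphi_n-[g\gamma_n]\|\le2^{1-n}\|[g]\| .
\end{equation}
It suffices to check this when $g$ is the $j$-th coordinate. Then $[g]\varphi_n$ and $[g\gamma_n]$ are
positive and have norm at most $\#V_j=\|[g]\|$. Both dominate
$\sum_{i\in I_n^\circ}\hat\gamma(j,i)\Tr(a_i)$, which by \eqref{e:large} has norm at least
$(1-2^{-n})\#V_j$. This gives \eqref{e:approx}.

We have $g_{n+1}^\tau\gamma_n=g_n^\tau$, and $\|[g_n^\tau]\|$ equals $1$ or $1-4^{-n}$. By
\eqref{e:approx}, the restrictions of $[g_m^\tau]$ to $A_n$ converge in norm as $m\to\infty$, uniformly
in $\tau$. The limits define a tracial state $\tau^\sharp$ on $A$ with
$\|\tau^\sharp|_{A_n}-[g_n^\tau]\|\le2^{2-n}$. The map $\tau\mapsto\tau^\sharp$ is affine and continuous.
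It respects the pairing, because each $[g_m^\tau]$ induces $g_n^\tau$ on $K_0(A_n)$. It is injective,
because for $\tau\ne\tau'$ the numbers $\|[g_n^\tau-g_n^{\tau'}]\|$ are non-decreasing and not all zero.

\emph{There are no other traces.} Let $\sigma$ be a trace on $A$, and let $\sigma_n$ be its restriction
to $A_n$. Then $\sigma_{n+1}$ is the integral of the matrix traces of the values against a positive
measure \cite[\S8.8]{Dix}. Let $e\in C_c(X_n\setminus V_*)$ be a positive contraction equal to $1$ at all
unmarked vertices. It lies in the Pedersen ideal, so $\sigma(e)<\infty$. By (V),
\[
 (1-2^{-n})\|\sigma_{n+1}\|\le\sigma(e)\le\|\sigma_n\| .
\]
As $\prod(1-2^{-n})>0$, the trace $\sigma$ is bounded. We may assume $\|\sigma\|=1$. Integrating the
multiplicities of the blocks $a_i$ and using (V) again, we find a positive
$k_n\colon\Z^{I_n^\circ}\to\R$ with $[k_n]\le\sigma_n$ and $\|\sigma_n-[k_n]\|\le2^{-n}$. Together with
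\eqref{e:approx}, this gives $\|[k_{n+1}\gamma_n-k_n]\|\le2^{2-n}$. So the limits
$g_n=\lim_mk_m\gamma_{m-1}\cdots\gamma_n$ exist, and $\|\sigma_n-[g_n]\|\to0$. The $g_n$ define a positive
homomorphism on $H$, so $g_n=\lambda g_n^\tau$ for some $\lambda\geq0$ and $\tau\in T$. Hence
$\sigma=\lambda\tau^\sharp$, and $\lambda=1$.
\end{proof}

By Theorem~\ref{thm:class}, $A$ is isomorphic to the algebra we started with, whatever choices were made
in the construction.

\section{Identifying the spectrum}\label{s:menger}

Let $\pi_n\colon X_{n+1}\to X_n$ be the bonding maps. Put $X=\varprojlim X_n$, with projections
$\pi_{n,\infty}\colon X\to X_n$. Let $C\subseteq X$ be the set of points all of whose coordinates are
marked vertices. The spectrum of $B$ is $X\setminus C$. In the unital case $C$ is empty. Otherwise it is an
inverse limit of finite sets along two-to-one maps, hence a Cantor set.

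\begin{lemma}\label{lem:conn}
Let $S\subseteq X_n$ be compact and path-connected, and suppose that it contains a vertex of $\hat X_n$.
Then $\pi_n^{-1}(S)$ is path-connected and contains a vertex, and $\pi_{n,\infty}^{-1}(S)$ is a continuum.
\end{lemma}

\begin{proof}
Every point of $S$ is joined to a vertex of $\hat X_n$ by a segment in $S$ contained in one edge of
$\hat X_n$. Such a segment lifts along any forward or backward copy of that edge. So every point of
$\pi_n^{-1}(S)$ is joined, within $\pi_n^{-1}(S)$, to the fibre over a vertex in $S$. These fibres are
path-connected, and each of them meets the path-connected set $s^+(S)$ in a vertex. This proves the first
claim. By induction, $\pi_{n,\infty}^{-1}(S)$ is an inverse limit of continua, hence a continuum.
\end{proof}

In particular, all $X_n$ and $X$ are connected. We use Bestvina's characterization \cite{Bes}: a
one-dimensional, locally connected metric continuum is homeomorphic to $\Men$ if any two paths in it can be
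uniformly approximated by paths with disjoint images.

\begin{proposition}\label{prop:menger}
The space $X$ is homeomorphic to $\Men$, and $C$ is non-locally-separating. So the spectrum of $B$ is
$\Men$ in the unital case and $\Men_{\setminus C}$ in the stably projectionless case.
\end{proposition}

\begin{proof}
Give $X_n$ the path metric $\operatorname{dist}_n$ with edges of length one, so that $\pi_n$ is
$\frac12$-Lipschitz. Metrize $X$ by $\sup_n2^{-n}\min\{1,\operatorname{dist}_n(x_n,x_n')\}$. The preimages
of the closed edges of $X_n$ cover $X$ and have diameter at most $2^{-n}$. They are continua by
Lemma~\ref{lem:conn}. Hence $X$ is locally connected by Sierpi\'nski's criterion \cite[Theorem~8.4]{Nad}.
As a non-degenerate continuum which is an inverse limit of graphs, $X$ is one-dimensional.

Define $r_n^\pm\colon X\to X$ by projecting to $X_n$, lifting to $X_{n+1}$ by $s^\pm$, and then lifting by
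$s^+$ at all further levels. These maps are continuous and move points by at most $2^{-n}$. Their images are
disjoint. The images also miss $C$, because the sections miss the marked vertices. For paths $\xi,\xi'$ in
$X$, the paths $r_n^+\xi$ and $r_n^-\xi'$ are disjoint approximations. So $X\cong\Men$.

Let $U\subseteq X$ be open and connected, and let $x,x'\in U\setminus C$. Join them by a path $\xi$ in $U$.
For large $n$, the path $r_n^+\xi$ lies in $U\setminus C$, and its endpoints lie in connected neighbourhoods
of $x$ and $x'$ inside the open set $U\setminus C$. So $U\setminus C$ is connected.
\end{proof}

\section{Continuum many non-conjugate C*-diagonals}\label{s:many}

Let $\cG$ be the Weyl groupoid of $(A,B)$. It consists of the germs of the partial homeomorphisms $\alpha_c$
of the spectrum of $B$ induced by normalizers $c$. It is \'etale, second countable and principal
\cite{Kum,Ren}, with source and range maps $\mathsf s,\mathsf r$. For $\tau\in T(A)$, let $\mu_\tau$ be the
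measure given by $\tau|_B$. Let $\Lambda(B)$ be the set of real numbers $t$ for which some non-empty clopen
connected set $U\subseteq\cG$ satisfies
\[
 \mu_\tau(\mathsf s(U))=t\quad\text{for all }\tau\in T(A).
\]
This set is a conjugacy invariant. It is countable, because distinct clopen connected sets are disjoint. So
it suffices to realize continuum many numbers as elements of the sets $\Lambda(B)$.

Recall the two parallel edges $y,y'$ of $X_1$. Let $O_n\subseteq X_n$ and $O\subseteq X$ be the preimages of
the open edge $y$.

\begin{lemma}\label{lem:component}
There is a clopen connected set $U\subseteq\cG$ with $\mathsf s(U)=O$.
\end{lemma}

\begin{proof}
Consider self-maps $\omega$ of a block which send each class $V_i$ and $Y_p$ into itself and commute with
$\bb_0$ and $\bb_1$. Such a map induces one of the same kind on the subdivision. It also lifts to one of the
same kind on the block $X'$ of Proposition~\ref{prop:step}, by $(l,x)\mapsto(l,\omega x)$ for vertices and
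edges $x$. Indeed, \eqref{e:ends} shows that this lift commutes with the endpoint maps.

Let $\omega_1$ send $y$ to $y'$ and fix all vertices and all other edges of $X_1$. Its successive lifts
$\omega_n$ define a continuous map $\omega\colon X\to X$. This map fixes every point outside $O$ and no point
of $O$.

Let $c=(f,0)\in A_1$, where $f(t)=t(1-t)e_{y',y}$. By induction, the non-zero entries in the values of $c$,
viewed in $A_n$, are exactly those in the positions $(\omega_nx,x)$ with $x\in O_n$. So $c$ is a normalizer,
$\alpha_c$ has domain $O$, and $\alpha_c=\omega|_O$. The germs of $\alpha_c$ form an open set $U$ homeomorphic
to $O$. Since $\cG$ is principal,
\[
 U=\{\eta\in\cG\setminus\cG^{(0)}:\mathsf r(\eta)=\omega(\mathsf s(\eta))\}.
\]
This set is closed, as $\cG^{(0)}$ is open. Finally, $O$ is the increasing union of the preimages of closed
intervals around the midpoint of $y$. So it is connected by Lemma~\ref{lem:conn}.
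\end{proof}

\begin{lemma}\label{lem:mass}
For all $\tau\in T(A)$ we have $\mu_\tau(O)=\sum_n\ell_n\,\rho(h_n)$, where $\ell_n$ is a positive integer
determined before $h_n$ is chosen.
\end{lemma}

\begin{proof}
The set $O_n$ contains no marked vertex. So by Proposition~\ref{prop:ell}, $\mu_\tau(O)$ is the limit of the
total weight of the vertices in $O_n$, evaluated at $\tau$. For $n=1$ this weight is zero. By
\eqref{e:weights}, in passing from $n$ to $n+1$ each edge of $X_n$ moves weight $h_n$ from its initial vertex
to its midpoint. Each edge of $X_n$ maps affinely into a closed edge of $X_1$. So if it starts in $O_n$, its
midpoint is in $O_n$ as well. The total weight therefore increases by $\ell_nh_n$, where $\ell_n$ counts the
edges which start outside $O_n$ and have their midpoint in $O_n$. There is always such an edge: take $y$ for
$n=1$, and at each step lift the first half of the previous one by $s^+$.
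\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:unital} and \ref{thm:spl}]
We let the construction branch at every step. Once $X_n$ has been built, fix a rational $\varepsilon_n>0$ so
small that both $\varepsilon_n$ and $2\varepsilon_n$ are allowed for $\rho(h_n)$. For $n>1$ require also that
$\ell_n\varepsilon_n\le\frac14\ell_{n-1}\varepsilon_{n-1}$. For each of the two values fix one continuation
$X_{n+1}$.

Every branch yields a C*-diagonal $B$ of the given algebra, with the required spectrum by
Proposition~\ref{prop:menger}. By Lemmas~\ref{lem:component} and \ref{lem:mass}, the number
$\sum_n\ell_n\rho(h_n)$ belongs to $\Lambda(B)$. Suppose that two branches first differ at step $n$. Then the
earlier terms of their sums agree, and the $n$-th terms differ by $\ell_n\varepsilon_n$. On either branch, the
later terms add up to a number in $[0,\frac23\ell_n\varepsilon_n]$. So the two sums are different, and continuum
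many numbers occur. Each conjugacy class accounts for only countably many of them. Hence there are at least
continuum many classes, and by separability there are no more.
\end{proof}

\section{Connected spectra in the presence of torsion}\label{s:torsion}

Now let $G_0$ be arbitrary, with torsion subgroup $\Theta$, and define $H$, $\rho$ and $\delta$ as before. Both
maps vanish on $\Theta$, so \S\ref{ss:system} applies to $H/\Theta$. We shall attach loops to the graphs $X_n$
and then replace these loops by Moore spaces.

\subsection{Loops and Moore spaces}

We run the construction for $H/\Theta$, adding two steps each time a block $X_n$ has been built.

First, pick $i_n\in I_n^\circ$ and a new index $p_n\in\N$. Adjoin an edge class $Y_{p_n}$ consisting of one
\emph{spare loop} at each vertex of $V_{i_n}$; it forms a single $r$-sheet for $r=0,1$. If $n>1$, let
$\varphi_{n-1}(b)$ be constant on this class, equal to its value at $i_n$. Conditions (W1)--(W3) and (V) still
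hold, and $X_n$ is still connected. The sections into $X_n$ avoid the interiors of the spare loops.

Second, lift $\theta_n$ to a homomorphism $\tilde\theta_n\colon\Z^{I_n^\circ}\to H$. For $n>1$, the map
\[
 t_{n-1}=\tilde\theta_{n-1}-\tilde\theta_n\gamma_{n-1}
\]
takes values in $\Theta$. Choose a finite subgroup $\Theta_n\subseteq\Theta$ containing $\Theta_{n-1}$ and the
image of $t_{n-1}$, in such a way that $\bigcup_n\Theta_n=\Theta$. In the unital case let $\Theta_1$ contain
$u-\tilde\theta_1(d_1)$. Write $\Theta_n$ as a direct sum of $k_n$ cyclic groups. By \eqref{e:late}, we can take
the next stage so late that \eqref{e:large} remains true with $\hat\gamma(j,i_n)-k_n$ in place of
$\hat\gamma(j,i_n)$.

The maps $(x,\xi)\mapsto\tilde\theta_nx+\xi$ now identify $H$ with the limit of the groups
$\Z^{I_n^\circ}\oplus\Theta_n$ along
\begin{equation}\label{e:torsion}
 (x,\xi)\longmapsto(\gamma_nx,\ t_nx+\xi).
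\end{equation}

Let $Z_n$ be the wedge of Moore spaces $S^1\cup_me^2$, one for each cyclic summand $\Z/m$ of $\Theta_n$. Then
$H^2(Z_n;\Z)=\Theta_n$ and $K^1(Z_n)=0$. The rank and the first Chern class identify $K^0(Z_n)$ with
$\Z\oplus\Theta_n$. For $1\le l\le k_n$ there is a pointed map $\zeta_l\colon Z_{n+1}\to Z_n$ which induces on
$H^2$ the projection onto the $l$-th summand followed by its inclusion in $\Theta_{n+1}$. Indeed, for these spaces
$H^2$ is naturally $\operatorname{Hom}(\pi_1,\mathbb Q/\Z)$. Moreover, every homomorphism from the fundamental
group of the $2$-complex $Z_{n+1}$ to that of the $l$-th Moore space is induced by a pointed map. Finally, choose
surjective loops $\lambda_n\colon[0,1]\to Z_n$ at the base point.

\subsection{The modified system}

Suppose that we are given line bundles $\cL_v$ over $Z_n$, for $v\in V_{i_n}$, trivialized at the base point. Put
$W_n=\bigoplus_v\cL_v$. Trivialize each $\lambda_n^*\cL_v$, compatibly with the given trivialization at both ends
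of $[0,1]$. Define
\[
 A_n^+=\{(f,a)\in A_n: f_{p_n}=\lambda_n^*f^+\text{ for some continuous section $f^+$ of }\End(W_n)\}.
\]
The section $f^+$ is unique. We count its values among the values of $(f,a)$, in place of those of $f_{p_n}$.
Lemma~\ref{lem:diag} holds for $A_n^+$ with the same proof, the fibres of the $\cL_v$ playing the role of the
coordinate axes. The diagonal has spectrum $X_n^+\setminus V_*$. Here $X_n^+$ is the quotient of $X_n$ in which
each spare loop is mapped by $\lambda_n$ onto its own copy of $Z_n$. Let $q_n\colon X_n\to X_n^+$ be the quotient
map.

Choose $W_1$ with $c_1(W_1)=u-\tilde\theta_1(d_1)$ in the unital case, and trivial otherwise. We define $W_{n+1}$
and $\varphi_n^+\colon A_n^+\to A_{n+1}^+$ together. Away from the class $p_{n+1}$, let $\varphi_n^+(f,a)$ agree
with $\varphi_n(f,a)$. Over $Z_{n+1}$, start from the constant section given by the block diagonal value of
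$\varphi_n(f,a)$ at $i_{n+1}$, and make two changes:
\begin{itemize}
\item for each $i\in I_n^\circ$, tensor one block $a_i$ with a line bundle with first Chern class $t_n(e_i)$,
trivialized at the base point;
\item replace $k_n$ further blocks $a_{i_n}$ by $\zeta_1^*f^+,\dots,\zeta_{k_n}^*f^+$.
\end{itemize}
The new section acts on a sum of line bundles indexed by $V_{i_{n+1}}$, which we take as $W_{n+1}$. Its value at
the base point has not changed, so $\varphi_n^+$ is well defined. It is injective, its values are block diagonal
in the values of $(f,a)$, and it satisfies (V). By Theorem~\ref{thm:lim}, the diagonals define a C*-diagonal $B^+$
of $A^+=\varinjlim A_n^+$.

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
We first determine the invariant of $A^+$. The algebra $A_n^+$ is an extension of
\[
 \Gamma(\End W_n)\oplus\bigoplus_{i\in I_n^\circ\setminus\{i_n\}}M(V_i)\qquad\text{by}\qquad
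 \bigoplus_{p\ne p_n}C_0((0,1),M(Y_p)).
\]
The quotient has $K_0=\Z^{I_n^\circ}\oplus\Theta_n$ and $K_1=0$. The boundary map is
$(x,\xi)\mapsto\pm\delta\theta_nx$, with values in $\Z^{P_n\setminus\{p_n\}}$. So $K_0(A_n^+)$ and $K_1(A_n^+)$ are
its kernel and cokernel. On $K_0$, the map $\varphi_n^+$ acts by \eqref{e:torsion}: the ranks transform as before,
the line bundles contribute $t_nx$, and the pullbacks contribute $\sum_l\zeta_l^*\xi=\xi$. On $K_1$ it sends the
class of $e_p$ to the class of $e_p$, as before. Hence $K_0(A^+)=\ker\delta=G_0$ and
$K_1(A^+)=\coker\delta\cong G_1$. In the unital case $[1]=u$, by the choice of $W_1$.

The remaining parts of the proof of Proposition~\ref{prop:ell} use only (V), the values at vertices, the forward
copies, and the bound on the dimension of the spectra, which is now $2$. They apply unchanged. By
Theorem~\ref{thm:class}, $A^+$ is isomorphic to the given algebra.

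The spectrum of $B^+$ is $X^+\setminus C$, where $X^+=\varprojlim X_n^+$ and $C$ is defined as before. The sections
$s^+$ avoid the interiors of the spare loops, which are the only places where the bonding maps were changed. So
\[
 \iota_n(x)=\big(q_n(x),\ q_{n+1}(s^+x),\ q_{n+2}(s^+s^+x),\dots\big)
\]
defines a continuous map $\iota_n\colon X_n\to X^+$, and $\iota_n=\iota_{n+1}s^+$. The sets $\iota_n(X_n)$ are
connected and increase with $n$. They miss $C$, and $\iota_n(X_n)$ projects onto $X_n^+$. Their union is therefore a
dense connected subset of $X^+\setminus C$. So $X^+\setminus C$ is connected.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} G.~C. Bell and A. Nag\'orko, \emph{Detecting topological properties of Markov compacta with
combinatorial properties of their diagrams}, arXiv:1711.08227.

\bibitem{Bes} M. Bestvina, \emph{Characterizing $k$-dimensional universal Menger compacta}, Mem. Amer. Math. Soc.
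71 (1988), no.~380.

\bibitem{CETWW} J. Castillejos, S. Evington, A. Tikuisis, S. White and W. Winter, \emph{Nuclear dimension of simple
C*-algebras}, Invent. Math. 224 (2021).

\bibitem{Cui} X. Cui, \emph{Cartan subalgebras of dimension drop interval algebras and their inductive limits},
arXiv:2610.29539.

\bibitem{Dix} J. Dixmier, \emph{C*-algebras}, North-Holland, 1977.

\bibitem{EHS} E.~G. Effros, D.~E. Handelman and C.-L. Shen, \emph{Dimension groups and their affine
representations}, Amer. J. Math. 102 (1980).

\bibitem{Ell} G.~A. Elliott, \emph{An invariant for simple C*-algebras}, in: Canadian Mathematical Society
1945--1995, Vol.~3, 1996.

\bibitem{EGLN} G.~A. Elliott, G. Gong, H. Lin and Z. Niu, \emph{On the classification of simple amenable
C*-algebras with finite decomposition rank, II}, arXiv:1507.03437.

\bibitem{EGLNa} G.~A. Elliott, G. Gong, H. Lin and Z. Niu, \emph{Simple stably projectionless C*-algebras with
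generalized tracial rank one}, J. Noncommut. Geom. 14 (2020).

\bibitem{EGLNb} G.~A. Elliott, G. Gong, H. Lin and Z. Niu, \emph{The classification of simple separable
KK-contractible C*-algebras with finite nuclear dimension}, J. Geom. Phys. 158 (2020).

\bibitem{ES} S. Evington and P. Sibbel, \emph{Every classifiable simple C*-algebra has a C*-diagonal},
arXiv:2611.04648.

\bibitem{GL} G. Gong and H. Lin, \emph{On classification of non-unital amenable simple C*-algebras, III, stably
projectionless C*-algebras}, arXiv:2112.14003.

\bibitem{GLN} G. Gong, H. Lin and Z. Niu, \emph{A classification of finite simple amenable $\cZ$-stable
C*-algebras, I and II}, C. R. Math. Acad. Sci. Soc. R. Can. 42 (2020).

\bibitem{Goo} K.~R. Goodearl, \emph{Partially ordered abelian groups with interpolation}, Amer. Math. Soc., 1986.

\bibitem{IR} N.~A. Ivanov and A.~I. Raad, \emph{Every classifiable stably finite C*-algebra has an untwisted \'etale
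groupoid model}, arXiv:2611.16079.

\bibitem{Kum} A. Kumjian, \emph{On C*-diagonals}, Canad. J. Math. 38 (1986).

\bibitem{Li18} X. Li, \emph{Every classifiable simple C*-algebra has a Cartan subalgebra}, Invent. Math. 219 (2020).

\bibitem{Li20} X. Li, \emph{Constructing Menger manifold C*-diagonals in classifiable C*-algebras},
arXiv:2005.08228.

\bibitem{MOT} J.~C. Mayer, L.~G. Oversteegen and E.~D. Tymchatyn, \emph{The Menger curve. Characterization and
extension of homeomorphisms of non-locally-separating closed subsets}, Dissertationes Math. 252 (1986).

\bibitem{Nad} S.~B. Nadler, Jr., \emph{Continuum theory}, Marcel Dekker, 1992.

\bibitem{OW} L. Obermeyer and W. Winter, \emph{A C*-diagonal in the Jiang--Su algebra via entangled matrix cones},
arXiv:2607.03129.

\bibitem{PS} A. Panagiotopoulos and S. Solecki, \emph{A combinatorial model for the Menger curve},
arXiv:1803.02516.

\bibitem{Ren} J. Renault, \emph{Cartan subalgebras in C*-algebras}, Irish Math. Soc. Bull. 61 (2008).

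\bibitem{Tik} A. Tikuisis, \emph{Nuclear dimension, $\cZ$-stability, and algebraic simplicity for stably
projectionless C*-algebras}, Math. Ann. 358 (2014).

\bibitem{TWW} A. Tikuisis, S. White and W. Winter, \emph{Quasidiagonality of nuclear C*-algebras}, Ann. of Math.
185 (2017).

\bibitem{Win04} W. Winter, \emph{Decomposition rank of subhomogeneous C*-algebras}, Proc. London Math. Soc. 89
(2004).

\bibitem{Win12} W. Winter, \emph{Nuclear dimension and $\cZ$-stability of pure C*-algebras}, Invent. Math. 187
(2012).

\end{thebibliography}

\end{document}
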